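\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\He}{\mathbb H^n}
\newcommand{\M}{\mathcal M}
\newcommand{\MH}{\mathcal M_{\mathbb H}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Comparing currents in Heisenberg groups]{A short proof of the comparison theorem for currents in Heisenberg groups}
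\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franchi and Pansu have compared metric currents, Rumin currents, and horizontal or oblique Federer-Fleming currents in Heisenberg groups. We give a short proof of their theorem, which uses no deformation, approximation or compactness theorem for currents. It also shows that metric currents vanish above the middle dimension even when infinite mass is allowed. In one clause of the original statement, ``of finite mass'' has to be read as ``normal''; an example shows why.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Currents}
The currents of H. Federer \& W.H. Fleming \cite{FF,Fe} are linear functionals on smooth differential forms. L. Ambrosio \& B. Kirchheim \cite{AK} replaced forms with tuples of Lipschitz functions, and obtained currents of finite mass in complete metric spaces. For locally compact spaces, U. Lang \cite{La} removed the finite mass axiom.

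\subsection{Three anisotropic theories}
Give the Heisenberg group $\He$ a distance which is homogeneous under its dilations. A first theory is that of the \emph{metric currents} of this distance. A second one, introduced in \cite{FSSC}, is that of \emph{Rumin currents}, whose test forms come from M. Rumin's complex \cite{Ru1,Ru2}. A third one selects Federer-Fleming currents by linear conditions involving the contact form $\theta$. These are the \emph{horizontal} currents in dimensions $k\le n$ and the \emph{oblique} currents in dimensions $k>n$.

\subsection{Results}
We prove the comparison theorem of B. Franchi \& P. Pansu \cite[Theorem 1.1]{FP}. Definitions are given in Section \ref{prelim}. We write $\widehat T$ for the restriction of a Federer-Fleming current $T$ to Rumin forms, and $\widetilde S$ for the Federer-Fleming current obtained by evaluating a metric current $S$ on smooth forms.

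\begin{theorem}\label{main}
Equip $\He$ with the subRiemannian or the Cygan-Kor\'anyi distance.
\begin{enumerate}
\item Let $k\le n$. The map $T\mapsto\widehat T$ is a mass preserving bijection from horizontal $k$-currents to Rumin $k$-currents. The map $S\mapsto\widetilde S$ embeds metric $k$-currents into horizontal $k$-currents, and
\[
\M(S)\le\M(\widetilde S)\le\tbinom{2n}{k}^{1/2}\M(S),
\]
infinite values included. It maps normal metric currents onto normal horizontal currents. Both maps commute with boundaries.
\item Let $k\le n$. Both maps restrict to bijections between the classes of integral currents.
\item Let $k>n$. The map $T\mapsto\widehat T$ is a bijection from oblique $k$-currents to Rumin $k$-currents. It commutes with boundaries, and the Rumin mass of $\widehat T$ equals the oblique mass $\M(T\res\theta)$.
\end{enumerate}
\end{theorem}

This differs from the statement in \cite{FP} in one clause. There, metric currents of finite mass are said to coincide with horizontal currents of finite mass. Taken literally, this is false for $1\le k\le n$: Example \ref{dirac} gives a horizontal current of mass $1$ which comes from no metric current. What is proved in \cite[Section 6]{FP}, and shown in the diagram of that paper, is the coincidence of \emph{normal} currents. Part (1) contains this, and also says that a metric current has finite mass exactly when its image does.

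The proof also answers the first open question listed in \cite{FP}.

\begin{corollary}\label{vanish}
For $k>n$, every metric $k$-current in $\He$ is zero, whatever its mass.
\end{corollary}

\subsection{Earlier work}
M. Williams \cite{Wi} proved that metric currents of locally finite mass in Carnot groups are horizontal, that they vanish in $\He$ for $k>n$, and that locally normal horizontal currents are metric currents. His proof of horizontality goes through differentiable structures and currents with absolutely continuous mass. The correspondence between horizontal and metric integral currents was stated before \cite{FP} by G. Orriols \cite[Section 3 and Appendix A]{Or}. We claim no novelty for that statement, and we have not been able to compare our argument with the one in his appendix.

\subsection{Techniques}
The substantial point is that horizontal integral currents are rectifiable for the anisotropic distance. In \cite{FP}, such a current is approximated by $C^1$ chains. These are rescaled and made horizontal, using a random deformation theorem and a construction of R. Young, and the compactness and closure theorems of \cite{AK} conclude.

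We work instead on the rectifiable set which already carries the current. Sum a Lipschitz function over the fibers of a coordinate projection to $\R^k$. One integration by parts shows that the result has bounded variation. Applied to tent functions, this forces the projection to be piecewise biLipschitz for the anisotropic distance. The mechanism is due to Ambrosio \& Kirchheim \cite[Section 7]{AK}, after an idea of R. Jerrard \& H.M. Soner \cite{JS}. Our observation is that it can be run directly on the Federer-Fleming current. It then takes about a page, and needs only the area formula, the Poincar\'e inequality and the maximal theorem.

The other parts are shortened too. Horizontality of metric currents comes from writing $\theta$ as a sum $\sum v_a\,du_a$ with periodic functions, and rescaling. The two correspondences with Rumin currents come from a single lemma, a form of Rumin's splitting of the de Rham complex \cite{Ru2}. The extension of a normal current to Lipschitz data is the usual argument of \cite[Sections 5 and 11]{AK}, which \cite{FP} also follows; it rests on the same integration by parts as above. No result of \cite{FP}, \cite{Wi} or \cite{Or} is used.

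\subsection{Structure of the paper}
Section \ref{prelim} fixes the definitions and states the classical facts we need. Section \ref{rumin} deals with Rumin currents, Section \ref{metric} with metric currents, and Section \ref{integral} with integral currents.

\section{Definitions and classical facts}\label{prelim}

\subsection{The group and its distances}
We identify $\He$ with $\R^n\times\R^n\times\R$, with product
\[
(x,y,t)(x',y',t')=\big(x+x',\,y+y',\,t+t'+\tfrac12(x\cdot y'-y\cdot x')\big)
\]
and unit $e$. The coordinates are also called $z_1,\dots,z_{2n+1}$, with $z_{2n+1}=t$. The contact form is $\theta=dt-\frac12(x\cdot dy-y\cdot dx)$. The left-invariant coframe $dz_1,\dots,dz_{2n},\theta$ is declared orthonormal. This defines a Riemannian metric and Euclidean norms on covectors. The dilations $\mathfrak s_\lambda(x,y,t)=(\lambda x,\lambda y,\lambda^2t)$ satisfy $\mathfrak s_\lambda^*\theta=\lambda^2\theta$.

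Covectors split orthogonally as $\Lambda^k=\Lambda^k_H\oplus\theta\wedge\Lambda_H^{k-1}$, where $\Lambda_H$ is generated by $dz_1,\dots,dz_{2n}$. The two summands are called \emph{horizontal} and \emph{vertical}. We write $\omega_H$ for the horizontal part of $\omega$.

Let $\dist$ be either the subRiemannian distance or the left-invariant distance given by the gauge $((|x|^2+|y|^2)^2+16t^2)^{1/4}$. The two are equivalent. They dominate a multiple of the Riemannian distance, and $\mathfrak s_\lambda$ multiplies them by $\lambda$. \emph{Lipschitz constants refer to $\dist$ unless otherwise stated.} The functions $z_1,\dots,z_{2n}$ are $1$-Lipschitz, and for smooth $u$,
\begin{equation}\label{lip}
\sup|(du)_H|\le\Lip(u)\le C\sup|(du)_H|.
\end{equation}

We mollify by setting $u^\epsilon(p)=\int u(qp)\rho_\epsilon(q)\,dq$, where $\rho_\epsilon$ is a smooth probability density supported in $B(e,\epsilon)$. If $u$ is Lipschitz, then $u^\epsilon$ is smooth and tends to $u$ locally uniformly. Neither the supremum norm nor, by left invariance, the Lipschitz constant increases.

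\subsection{Rumin's complex}
Let $L$ be multiplication by $d\theta$ on $\Lambda_H$. For horizontal $\alpha$ and $\beta$, put $d_0(\alpha+\theta\wedge\beta)=L\beta$. There is an orthogonal decomposition
\[
\Lambda=\im d_0\oplus E_0\oplus W,
\]
where
\[
E_0=\ker d_0\cap(\im d_0)^\perp,\qquad W=(\ker d_0)^\perp=\theta\wedge(\ker L)^\perp .
\]
Let $h$, usually written $d_0^{-1}$, be the inverse of $d_0:W\to\im d_0$, extended by zero on $E_0\oplus W$. Let $\Pi_0$ be the orthogonal projector onto $E_0$. \emph{Rumin forms} are the sections of $E_0$, and Rumin's differential is
\[
d_c=\Pi_0\,d\,(1-hd-dh).
\]

We need the Lefschetz decomposition \cite[Proposition 1.2.30]{Hu}. It says that $\Lambda^j_H$ is the orthogonal sum of the spaces $L^r\mathcal P^{j-2r}$. Here $\mathcal P^s$, the space of primitive $s$-covectors, is zero for $s>n$, and $L^r$ is injective on $\mathcal P^s$ if $r\le n-s$ and zero on it otherwise. So $L$ is injective on the summands with $r\ge j-n+1$ and kills the others. Taking $j=k-1$ gives
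\begin{equation}\label{W}
W^k=\begin{cases}\theta\wedge\Lambda_H^{k-1}&\text{if }k\le n,\\
\theta\wedge(d\theta)^{k-n}\wedge\Lambda_H^{2n-1-k}&\text{if }k\ge n.\end{cases}
\end{equation}
For $j>n$ the summand $r=0$ is absent, whence
\begin{equation}\label{onto}
\Lambda^k_H=L\Lambda_H^{k-2}\subset\im d_0\qquad\text{if }k>n.
\end{equation}
Thus $E_0^k$ is horizontal for $k\le n$ and vertical for $k>n$.

\subsection{Horizontal, oblique and Rumin currents}
A \emph{Federer-Fleming $k$-current} $T$ is a continuous linear functional on test $k$-forms, that is, on smooth forms with compact support. One sets
\begin{gather*}
\partial T(\omega)=T(d\omega),\qquad (T\res\alpha)(\omega)=T(\alpha\wedge\omega),\\
\M(T)=\sup\{T(\omega)\,;\,|\omega|\le1\}.
\end{gather*}
When $\M(T)<\infty$, $\|T\|$ denotes the mass measure. \emph{Rumin currents}, their boundary $\partial_{\mathbb H}$ and their mass $\MH$ are defined in the same way, using Rumin test forms and $d_c$. In every theory, a current is \emph{normal} if it and its boundary have finite mass.

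\begin{definition}[\cite{FP}]
A Federer-Fleming $k$-current $T$ is \emph{horizontal} if $T\res\theta=0$ and $\partial T\res\theta=0$. For $k>n$, it is \emph{oblique} if
\[
T\res\big(\theta\wedge(d\theta)^{k-n}\big)=0\quad\text{and}\quad\partial T\res\big(\theta\wedge(d\theta)^{k-n-1}\big)=0.
\]
\end{definition}

\subsection{Metric currents}
\begin{definition}[\cite{La}]
A \emph{metric $k$-current} is a multilinear functional $S(f,\pi_1,\dots,\pi_k)$ on tuples of Lipschitz functions, $f$ having compact support, with two properties.
\begin{itemize}
\item Continuity: $S(f^j,\pi^j)\to S(f,\pi)$ if the functions converge pointwise, their Lipschitz constants are bounded, and the $f^j$ are supported in a fixed compact set.
\item Locality: $S(f,\pi)=0$ if some $\pi_i$ is constant near $\spt f$.
\end{itemize}
\end{definition}

By locality, one may allow the $\pi_i$ to be only locally Lipschitz. The boundary is the metric current $\partial S(f,\pi)=S(\sigma,f,\pi)$, where $\sigma$ is a cutoff equal to $1$ near $\spt f$. The mass $\M(S)$ is the infimum of the total masses of the Borel measures $\mu$ such that
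\begin{equation}\label{mass}
|S(f,\pi)|\le\prod_i\Lip(\pi_i)\int|f|\,d\mu\qquad\text{for all }(f,\pi).
\end{equation}
The currents of \cite{AK} are exactly those of finite mass \cite[Section 4]{La}.

For an increasing multiindex $I$, write $z_I=(z_{i_1},\dots,z_{i_k})$ and $dz_I=dz_{i_1}\wedge\dots\wedge dz_{i_k}$. Define
\[
\widetilde S\Big(\sum_I\omega_I\,dz_I\Big)=\sum_IS(\omega_I,z_I).
\]
By continuity, $\widetilde S$ is a Federer-Fleming current. The chain rule \cite[Theorem 2.5]{La} states that, for smooth data,
\begin{equation}\label{chain}
S(f,\pi_1,\dots,\pi_k)=\widetilde S(f\,d\pi),\qquad\text{where }d\pi:=d\pi_1\wedge\dots\wedge d\pi_k.
\end{equation}

\subsection{Integral currents}\label{defint}
A Federer-Fleming current is \emph{integral} if it is normal and integer rectifiable. The latter means that
\begin{equation}\label{rect}
T(\omega)=\int\langle\xi,\omega\rangle\,d\|T\|,\qquad\|T\|=m\,\mathcal H^k\res A.
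\end{equation}
Here $A$ is a Borel set which is countably $k$-rectifiable for the Riemannian metric, $\mathcal H^k$ is the Riemannian Hausdorff measure, $\xi$ is a Borel field of unit $k$-vectors orienting the approximate tangent planes of $A$, and $m$ is a Borel function with positive integer values. Integer rectifiable currents form a group which is closed in mass \cite[4.1.24, 4.1.28]{Fe}. Some authors also require compact support. This makes no difference here, since our correspondences preserve supports.

A Lipschitz map $\phi:K\to\He$, with $K\subset\R^k$ compact, defines a current $\phi_\#\cur K$ in each theory. On forms it is $\omega\mapsto\int_K\phi^*\omega$. On tuples it is $(f,\pi)\mapsto\int_K(f\circ\phi)\det D(\pi\circ\phi)$. A metric or Rumin current is \emph{integral} if it is normal and has an expansion
\begin{equation}\label{series}
\sum_jm_j\,(\phi_j)_\#\cur{K_j},\qquad m_j\in\Z,\quad\phi_j\text{ Lipschitz for }\dist,
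\end{equation}
in which the masses of the terms have a finite sum. For metric currents, this is equivalent to the definition of \cite{AK}, by the parametric representation \cite[Theorem 4.5]{AK}. For Rumin currents, it is the definition of \cite{FP}, up to the following conventions.

\begin{remark}
In \cite{FP}, $m_j=1$ and $\phi_j$ is defined on all of $\R^k$. For $k\ge1$, the coefficients can be removed by repeating terms and reflecting $K_j$. For $k\le n$, every Lipschitz map from a subset of $\R^k$ to $\He$ has a Lipschitz extension to $\R^k$ \cite{WY}.

The mode of convergence is not specified in \cite{FP}. Weak convergence would not do, since it would admit a horizontal segment with multiplicity $\frac12$. Indeed, this current is a weak limit of finite unions of subsegments, and the difference of two such unions is a single $\phi_\#\cur K$, where $\phi$ folds the line in two.
\end{remark}

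\section{Rumin currents versus horizontal and oblique currents}\label{rumin}

All dimensions are treated at once, and the arguments apply to any open subset of $\He$. Let $\mathcal W$ be the space of test sections of $W$, and put $F=\mathcal W+d\mathcal W$. By \eqref{W}, a current is horizontal (for $k\le n$) or oblique (for $k>n$) exactly when it vanishes on $F$.

\begin{lemma}\label{proj}
The differential operator $P=\Pi_0(1-dh)$ projects test forms onto Rumin test forms, with kernel $F$. Moreover $d_c=Pd$ on Rumin forms.
\end{lemma}

\begin{proof}
If $w=\theta\wedge\beta\in\mathcal W$, then $dw=d_0w-\theta\wedge d\beta$. Since $\im d_0$ is horizontal, $h$ kills vertical forms. Hence
\begin{equation}\label{hd}
hdw=w\qquad\text{for }w\in\mathcal W.
\end{equation}
This gives $Pdw=0$. Since $h$ vanishes on $E_0\oplus W$, we also have $Pw=0$, and $P\gamma=\gamma$ for every Rumin form $\gamma$.

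Now let $\omega$ be any test form, and $\omega'=\omega-dh\omega$. By \eqref{hd}, $h\omega'=0$, so $\omega'$ is a section of $E_0\oplus W$. Therefore
\[
\omega-P\omega=dh\omega+(\omega'-\Pi_0\omega')\in F.
\]
Finally, $d_c=\Pi_0(d-dhd)=Pd$.
\end{proof}

\begin{proposition}\label{ruminprop}
The restriction $T\mapsto\widehat T$ is a bijection from currents vanishing on $F$ to Rumin currents, and $\partial_{\mathbb H}\widehat T=\widehat{\partial T}$. One has $\MH(\widehat T)=\M(T)$ if $k\le n$, and $\MH(\widehat T)=\M(T\res\theta)$ if $k>n$.
\end{proposition}

\begin{proof}
By Lemma \ref{proj}, $T$ vanishes on $F$ if and only if $T=\widehat T\circ P$, and the inverse map is $R\mapsto R\circ P$. As $dF\subset F$, the boundary $\partial T$ vanishes on $F$ as well. For a Rumin test form $\gamma$, we have $\widehat T(d_c\gamma)=\widehat T(Pd\gamma)=T(d\gamma)$.

Let $k\le n$. The form $dh\omega$ is the sum of $d_0h\omega$ and a vertical form, and both are orthogonal to $E_0^k$. So $T(\omega)=\widehat T(\Pi_0\omega)$ for all $\omega$. Since $|\Pi_0\omega|\le|\omega|$, the masses agree.

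Let $k>n$. If $\omega$ is vertical, then $h\omega=0$, so again $T(\omega)=\widehat T(\Pi_0\omega)$. Rumin $k$-forms are vertical. Hence $\MH(\widehat T)$ is the supremum of $T$ on vertical test forms of norm at most $1$, and this is $\M(T\res\theta)$.
\end{proof}

This proves part (3) of Theorem \ref{main}, and the assertions on $\widehat T$ in part (1).

\section{Metric currents versus horizontal currents}\label{metric}

\subsection{Metric currents are horizontal}

\begin{proposition}\label{embed}
In every dimension, $S\mapsto\widetilde S$ is injective and commutes with boundaries, and $\widetilde S$ is horizontal.
\end{proposition}

\begin{proof}
By continuity and \eqref{chain}, $S(f,\pi)=\lim_{\epsilon\to0}\widetilde S(f^\epsilon\,d\pi^\epsilon)$. This gives injectivity. For smooth data, $\partial S(f,\pi)=\widetilde S(df\wedge d\pi)=\partial\widetilde S(f\,d\pi)$, so boundaries correspond.

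The form $\theta$ descends to the compact quotient of $\He$ by the left action of the lattice $\Z^{2n}\times\frac12\Z$. On a compact manifold, a partition of unity writes every $1$-form as a finite sum $\sum_av_a\,du_a$. Lifting to $\He$, we get
\[
\theta=\sum_av_a\,du_a
\]
with smooth periodic functions $u_a,v_a$. They are bounded, and Lipschitz by \eqref{lip}. Put $u_{a,\lambda}=\lambda^{-1}u_a\circ\mathfrak s_\lambda$ and $v_{a,\lambda}=\lambda^{-1}v_a\circ\mathfrak s_\lambda$. These functions have the same Lipschitz constants as $u_a$ and $v_a$, and tend uniformly to $0$ as $\lambda\to\infty$. Yet, for every $\lambda$,
\[
\sum_av_{a,\lambda}\,du_{a,\lambda}=\lambda^{-2}\mathfrak s_\lambda^*\theta=\theta .
\]
For a test function $f$ and $J\subset\{1,\dots,2n\}$ with $|J|=k-1$, continuity gives
\[
\widetilde S(f\,\theta\wedge dz_J)=\sum_aS(fv_{a,\lambda},u_{a,\lambda},z_J)\longrightarrow0 .
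\]
The left side does not depend on $\lambda$, so $\widetilde S\res\theta=0$. The same holds for the metric current $\partial S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{vanish}]
The current $\widetilde S$ vanishes on multiples of $\theta$ and on their differentials, hence on multiples of $d\theta$. By \eqref{onto}, $\widetilde S=0$ if $k>n$. So $S=0$.
\end{proof}

\subsection{Two estimates, and the comparison of masses}

\begin{lemma}\label{est}
Let $T$ be a horizontal $k$-current of finite mass. Let $f$ be a test function and $\pi_1,\dots,\pi_k$ smooth $1$-Lipschitz functions. Then
\begin{equation}\label{est1}
|T(f\,d\pi)|\le\int|f|\,d\|T\|.
\end{equation}
Assume further that $T$ is normal, $k\ge1$, $|f|\le1$ and $\Lip(f)\le1$. Put $\mu_T=\|T\|+\|\partial T\|$. Then, for every smooth function $g$,
\begin{equation}\label{est2}
|T(f\,dg\wedge d\pi_2\wedge\dots\wedge d\pi_k)|\le\int_{\spt f}|g|\,d\mu_T .
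\end{equation}
\end{lemma}

\begin{proof}
Since $T$ kills vertical forms, $|T(\omega)|\le\int|\omega_H|\,d\|T\|$. By \eqref{lip} and Hadamard's inequality, a wedge product of differentials of smooth $1$-Lipschitz functions has a horizontal part of norm at most $1$. This proves \eqref{est1}. With $\beta=d\pi_2\wedge\dots\wedge d\pi_k$,
\[
T(f\,dg\wedge\beta)=\partial T(fg\,\beta)-T(g\,df\wedge\beta).
\]
The same bound, applied to the horizontal currents $\partial T$ and $T$, gives \eqref{est2}.
\end{proof}

\begin{proposition}\label{masses}
Every metric $k$-current $S$, $k\le n$, satisfies
\[
\M(S)\le\M(\widetilde S)\le\tbinom{2n}{k}^{1/2}\M(S).
\]
\end{proposition}

\begin{proof}
If $\M(\widetilde S)<\infty$, then \eqref{est1} gives \eqref{mass} for smooth data, with $\mu=\|\widetilde S\|$. Mollification extends it to Lipschitz data.

Conversely, let $\mu$ satisfy \eqref{mass}. Write $\omega_H=\sum\omega_I\,dz_I$, with $I\subset\{1,\dots,2n\}$. These coordinates are $1$-Lipschitz, so
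\[
|\widetilde S(\omega)|=\Big|\sum_IS(\omega_I,z_I)\Big|\le\int\sum_I|\omega_I|\,d\mu\le\tbinom{2n}{k}^{1/2}\int|\omega|\,d\mu.\qedhere
\]
\end{proof}

\subsection{Normal horizontal currents are metric}

\begin{proposition}\label{normal}
Every normal horizontal current $T$ equals $\widetilde S$ for a normal metric current $S$.
\end{proposition}

\begin{proof}
Fix a compact set $K$ and $\ell>0$. Consider smooth tuples $(f,\pi)$ with $\spt f\subset K$, $|f|\le\ell$ and all Lipschitz constants at most $\ell$. To compare two of them, change one function at a time. Use \eqref{est1} for $f$, and \eqref{est2} with $g=\pi_i-\pi_i'$ for the others. This gives
\[
|T(f\,d\pi)-T(f'\,d\pi')|\le\ell^k\mu_T(\He)\Big(\sup_K|f-f'|+\sum_i\sup_K|\pi_i-\pi_i'|\Big),
\]
where $\mu_T=\|T\|$ if $k=0$. Hence $S(f,\pi):=\lim_{\epsilon\to0}T(f^\epsilon\,d\pi^\epsilon)$ exists for all Lipschitz data, and it equals $T(f\,d\pi)$ for smooth data.

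The functional $S$ is multilinear. It obeys the same estimate when $K$ is a compact neighborhood of the supports. Pointwise convergence with bounded Lipschitz constants is uniform on $K$, so $S$ is continuous. If $\pi_i$ is constant near $\spt f$, then $\pi_i^\epsilon$ is constant near $\spt f^\epsilon$ for small $\epsilon$, so $S$ is local. Thus $S$ is a metric current and $\widetilde S=T$. It is normal by Proposition \ref{masses}, applied to $S$ and to $\partial S$.
\end{proof}

Part (1) of Theorem \ref{main} is now proved. In Proposition \ref{normal}, finite mass alone would not suffice.

\begin{example}\label{dirac}
Let $1\le k\le n$ and $T(\omega)=\omega_e(\partial_{x_1},\dots,\partial_{x_k})$. Both $\theta$ and $d\theta$ vanish on this $k$-plane, so $T$ is horizontal. Its mass is $1$. If $T=\widetilde S$, then for every test function $f$ and every $\lambda>0$,
\[
S\big(f,\lambda^{-1}\sin(\lambda x_1),x_2,\dots,x_k\big)=f(e).
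\]
By continuity, the left side tends to $0$ as $\lambda\to\infty$. This is absurd if $f(e)\ne0$.
\end{example}

\section{Integral currents}\label{integral}

\subsection{Horizontal integral currents are sums of Lipschitz graphs}

\begin{theorem}\label{graphs}
Let $1\le k\le n$. Every horizontal integral Federer-Fleming $k$-current $T$ has an expansion \eqref{series} in which the masses of the terms add up to $\M(T)$.
\end{theorem}

\begin{proof}
Write $T$ as in \eqref{rect}. Fix $I\subset\{1,\dots,2n\}$ with $|I|=k$, and view $z_I$ as a projection $\He\to\R^k$. Set $m_I=m\sign\langle\xi,dz_I\rangle$ on $A$, and $m_I=0$ elsewhere. The Jacobian of $z_I$ along $A$ is $|\langle\xi,dz_I\rangle|$. So the area formula \cite[3.2.22]{Fe} gives, for bounded Borel functions $f$,
\begin{equation}\label{area}
\int f\,\langle\xi,dz_I\rangle\,d\|T\|=\int_{\R^k}u_f(x)\,dx,\qquad u_f(x):=\sum_{z_I(p)=x}m_I(p)f(p).
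\end{equation}
Taking $f=\sign m_I$ shows that almost every fiber of $z_I$ meets the set $\{m_I\ne0\}$ in finitely many points. The formula also shows that the part of this set lying over a Lebesgue null set is $\|T\|$-negligible.

Let $\nu=(z_I)_\#\mu_T$ and $\nu^*(x)=\sup_{r>0}r^{-k}\nu(B(x,r))$. The measure $\nu$ is finite, so $\nu^*<\infty$ almost everywhere, by the maximal theorem.

\smallskip
\emph{Step 1: the functions $u_f$ have bounded variation.}
Let $f$ have compact support, with $|f|\le1$ and $\Lip(f)\le1$. Let $g$ be a test function on $\R^k$. The form $(\partial_ig\circ z_I)\,dz_I$ equals $\pm d(g\circ z_I)\wedge dz_J$, where $J$ is $I$ without its $i$-th element. If $f$ is smooth, \eqref{area} and \eqref{est2} give
\[
\Big|\int u_f\,\partial_ig\,dx\Big|=\big|T\big(f\,d(g\circ z_I)\wedge dz_J\big)\big|\le\int|g|\,d\nu .
\]
By mollification and dominated convergence, the bound persists for Lipschitz $f$. Thus $u_f\in BV(\R^k)$ and $|Du_f|\le k\nu$.

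By the Poincar\'e inequality \cite[Section 3.4]{AFP}, the mean oscillation of $u_f$ on $B(x,r)$ is at most $Cr\nu^*(x)$, with $C=C(k)$. If $x$ is a Lebesgue point of $u_f$, sum this over the radii $2^{-i}r$. It follows that the mean of $|u_f-u_f(x)|$ on $B(x,r)$ is at most $Cr\nu^*(x)$. If $y$ is another Lebesgue point, take $r=|x-y|$ and average over $B(x,r)\cap B(y,r)$. This yields the classical inequality
\begin{equation}\label{pointwise}
|u_f(x)-u_f(y)|\le C\,\big(\nu^*(x)+\nu^*(y)\big)\,|x-y| .
\end{equation}

\smallskip
\emph{Step 2: the projection $z_I$ is piecewise biLipschitz.}
For $p\in\He$ and $0<r\le1$, consider the tent function
\[
f_{p,r}=\max\{r-\dist(p,\cdot),0\}.
\]
Let $G$ be the set of $x\in\R^k$ with the following properties: $\nu^*(x)<\infty$; the fiber over $x$ meets $\{m_I\neq0\}$ in a finite set; and $x$ is a Lebesgue point of $u_f$, with value $u_f(x)$, for each tent $f$ with rational center and radius. Then $G$ has full measure. For $x\in G$, the finite sum $u_{f_{p,r}}(x)$ is continuous in $(p,r)$. So \eqref{pointwise} holds for all $x,y\in G$ and \emph{all} tents.

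For $j\ge1$, let $A_j$ be the set of points $p\in\{m_I\neq0\}$ such that $z_I(p)\in G$, $\nu^*(z_I(p))\le j$, and no other point of $\{m_I\neq0\}$ in the fiber of $p$ is at distance less than $1/j$ from $p$. The union of the $A_j$ is $\{m_I\ne0\}\cap z_I^{-1}(G)$, which is $\|T\|$-almost all of $\{m_I\ne0\}$.

Let $p,q\in A_j$ with $0<r:=\dist(p,q)<1/(2j)$, and take $f=f_{p,r}$. Every point where $f\neq0$ is at distance less than $1/j$ from both $p$ and $q$. So at most one point contributes to each of the two sums
\[
u_f(z_I(p))=m_I(p)f(p)=m_I(p)\,r,\qquad u_f(z_I(q))=m_I(q)f(q)=0 .
\]
Since $|m_I(p)|\ge1$, inequality \eqref{pointwise} gives
\begin{equation}\label{bilip}
\dist(p,q)\le2Cj\,|z_I(p)-z_I(q)| .
\end{equation}
Cut $A_j$ into countably many pieces of diameter less than $1/(2j)$. Inequality \eqref{bilip} holds on each piece, hence on its closure. In this way, $\|T\|$-almost all of $\{m_I\ne0\}$ is covered by countably many compact sets on which $z_I$ is biLipschitz for $\dist$.

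\smallskip
\emph{Step 3: assembling the pieces.}
Since $T\res\theta=0$, the unit $k$-vector $\xi$ is horizontal $\|T\|$-almost everywhere. So, as $I$ varies, the sets $\{m_I\ne0\}$ carry $\|T\|$. Split the sets of Step 2 according to the value of $m_I$, make them disjoint, and use the inner regularity of $\|T\|$. We obtain disjoint compact sets $\Gamma_j$ which carry $\|T\|$, such that on $\Gamma_j$ some $z_{I_j}$ is biLipschitz and $m_{I_j}$ is a nonzero constant $m_j$.

Let $K_j=z_{I_j}(\Gamma_j)$, and let $\phi_j:K_j\to\Gamma_j$ be the inverse of $z_{I_j}$. It is Lipschitz for $\dist$, hence for the Riemannian distance. By \eqref{area}, $(z_{I_j})_\#(T\res\Gamma_j)=m_j\cur{K_j}$. The push-forward of a rectifiable current depends only on the values of the map on its support \cite[4.1.15]{Fe}. Since $\phi_j\circ z_{I_j}$ is the identity on $\Gamma_j$,
\[
T\res\Gamma_j=m_j\,(\phi_j)_\#\cur{K_j}.
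\]
These currents add up to $T$, and their masses add up to $\M(T)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
It remains to prove part (2). Let $k\le n$. By part (1), normal currents of the three theories correspond to each other. So let $T=\widetilde S$ be a normal horizontal current.

For a Lipschitz map $\phi:K\to\He$, the map $S\mapsto\widetilde S$ sends the metric current $\phi_\#\cur K$ to the Federer-Fleming current $\phi_\#\cur K$. The latter is therefore horizontal, and it restricts to the Rumin current $\phi_\#\cur K$. The correspondences are linear and preserve masses up to constants. Hence an expansion \eqref{series} of any one of $S$, $T$, $\widehat T$ is also an expansion of the other two. Thus $S$ is integral if and only if $\widehat T$ is, and if and only if $T$ has an expansion \eqref{series}.

If $T$ has such an expansion, its terms are integer rectifiable, because maps that are Lipschitz for $\dist$ are Lipschitz for the Riemannian distance. The series converges in mass, so $T$ is an integral Federer-Fleming current. The converse is Theorem \ref{graphs} if $k\ge1$. It is trivial if $k=0$, since $T$ is then a finite integer combination of Dirac masses. \qed

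\end{document}
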